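\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the Fraser--Hambrook Theorem on Salem Sets in $\RR^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraser and Hambrook showed that the points of $\RR^n$ that are well approximable
by elements of a number field of degree $n$ form a Salem set.
We give a short proof. Its arithmetic inputs are unique factorization of ideals
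and the pigeonhole principle. The proof also yields a measure whose Fourier
transform decays at the endpoint rate, with no logarithmic loss.
\end{abstract}

\maketitle

\section{Main Results}

Throughout, $K$ is a number field of degree $n$, with ring of integers $\OK$ and
integral basis $B=\{\omega_1,\ldots,\omega_n\}$. Coordinates with respect to $B$
turn $K$ into $\QQ^n$ and $\OK$ into $\ZZ^n$. Products and quotients of rational
vectors are taken in $K$, while $x\cdot y$ is the ordinary dot product and
$|x|=\max_i|x_i|$. Given $\tau>1$, let $E(K,B,\tau)$ be the set of $x\in\RR^n$
for which the inequality
\[
|x-r/q|\le |q|^{-(1+\tau)}
\]
has infinitely many solutions $(q,r)\in\ZZ^n\times\ZZ^n$ with $q\ne0$.

The purpose of this note is to give a simple proof of the main theorem of
\cite{FH}.

\begin{theorem}[Fraser--Hambrook]\label{main}
The Fourier dimension and the Hausdorff dimension of $E(K,B,\tau)$ both equal
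$2n/(1+\tau)$. In particular, $E(K,B,\tau)$ is a Salem set.
\end{theorem}

The upper bound for the dimensions is a covering argument
(Proposition \ref{upper}). The lower bound comes from the next theorem.

\begin{theorem}\label{decay}
Some compact subset of $E(K,B,\tau)$ carries a Borel probability measure $\mu$
satisfying
\[
\widehat{\mu}(\xi)=o\big(|\xi|^{-n/(1+\tau)}\big)\quad\text{as }|\xi|\to\infty.
\]
\end{theorem}

This is stronger than \cite[Theorem 1.2]{FH}, where the bound has an additional
factor $\exp(n\log|\xi|/\log\log|\xi|)$ and a power of $\log|\xi|$.

\medskip
\noindent\textbf{Notation.}
We put
\[
\alpha=\frac{n}{1+\tau}.
\]
We write $X\lesssim Y$ if $X\le CY$ with a constant $C$ depending only on $K$,
$B$, $\tau$, and the bump function fixed in Section \ref{sec-F}. Any further
dependence is shown by a subscript. For example, since multiplication in $K$ is
bilinear in the coordinates,
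\begin{equation}\label{mult}
|ab|\lesssim|a|\,|b|\quad\text{for all }a,b\in K.
\end{equation}

\section{Background and Motivation}

Let $e(t)=e^{-2\pi it}$. For a finite measure $\mu$ on $\RR^n$ we set
$\widehat\mu(\xi)=\int e(x\cdot\xi)\,d\mu(x)$, and likewise for integrable
functions. For a $\ZZ^n$-periodic function $F$ and $s\in\ZZ^n$ we set
$\widehat F(s)=\int_{[0,1]^n}F(x)e(s\cdot x)\,dx$.

The Fourier dimension $\dim_F E$ of a Borel set $E\subseteq\RR^n$ is the
supremum of those $t\in[0,n]$ for which $E$ supports a probability measure with
$\widehat\mu(\xi)=o(|\xi|^{-t/2})$. One always has
\begin{equation}\label{FleH}
\dim_F E\le\dim_H E
\end{equation}
(see \cite[Section 3.6]{Mattila}), and $E$ is a Salem set when equality holds.
Theorem \ref{decay} gives $\dim_F E(K,B,\tau)\ge2\alpha$, and Proposition
\ref{upper} gives $\dim_H E(K,B,\tau)\le 2\alpha$. By \eqref{FleH}, these two
results prove Theorem \ref{main}.

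The first Salem sets of fractional dimension, due to Salem \cite{Salem} on the
line and to Kahane \cite{Kahane} in $\RR^n$, were random. Kaufman \cite{Kaufman}
found deterministic ones by proving Theorem \ref{main} for $K=\QQ$. Hambrook
\cite{Hambrook} treated $K=\QQ(i)$, and Fraser and Hambrook \cite{FH} treated
all number fields. Their proof uses Dirichlet's unit theorem, Wigert's divisor
bound, a lemma on transposes of multiplication matrices, and two rounds of
discarding denominators.

Two later papers are closest to ours. Fraser, Hambrook, and Ryou
\cite[Theorems 1.2 and 1.5]{FHR} reproved Theorem \ref{main} in the course of
showing that a Fourier restriction theorem is sharp. They replace the lattices
$q^{-1}\OK$ by inverses of prime ideals whose norms lie in a dyadic interval,
and they analyze these through the trace form and the different. This reduces
the loss in the Fourier decay to a power of a logarithm. For $K=\QQ$, Fraser and
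Nguyen \cite[Theorem 2.1 and Remark 2.2]{FN} removed the loss altogether, and
even gained a little, by using a long range of primes with weights such as
$1/p$. Thus the case $n=1$ of Theorem \ref{decay} is theirs. We do not know of
an earlier proof of Theorem \ref{decay} for $n\ge2$.

Lai, Shi, and Xie \cite{LSX} have recently built deterministic Salem sets in
$\RR^n$ from Weil's bound for character sums. Their sets are of Cantor--Moran
type, and their theorem does not concern $E(K,B,\tau)$.

\section{Innovations}

As in all the earlier proofs, $\mu$ is an infinite product of periodic
functions, following Kaufman. We take the use of inverse prime ideals from
\cite{FHR}. We take the reciprocal weights from \cite{FN}, along with the idea
of sorting the prime divisors of a frequency by size. The remarks below explain
how the rest of the argument is shortened.

\begin{remark}
No prime ideals are counted. Working in a dyadic interval, as in \cite{FHR},
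requires a lower bound for the number of prime ideals in that interval. We allow
\emph{any} finite set $P$ of prime ideals, and obtain a function whose Fourier
coefficients at $s\neq0$ are $\lesssim |s|^{-\alpha}/W(P)$, where
$W(P)=\sum_{\fp\in P}1/N(\fp)$. It is then enough to know that
$\sum_\fp1/N(\fp)$ diverges. We prove this classical fact from scratch in
Section \ref{sec-euler}.
\end{remark}

\begin{remark}
We never identify the dual lattices, so we need no transposes, trace form, or
different. One pigeonhole lemma is used twice instead. Applied to $\fp$, it
supplies the denominator $q$, whether or not $\fp$ is principal. Applied to a
product of inverse primes, it gives the divisor bound. Units and the class group
need no separate treatment.
\end{remark}

\begin{remark}
The recursive estimate in \cite{FH} and the convolution stability lemma in
\cite{FN} split the frequencies into several ranges, and they rely on the
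vanishing of the low Fourier coefficients. We let $W(P)$ tend to infinity, where
\cite{FN} keeps the total weight between $1$ and $2$. All nonconstant
frequencies are then small at once in a single weighted supremum norm. The
recursive estimate becomes one application of the standard inequality
$1+|\xi|\le(1+|s|)(1+|\xi-s|)$, with no cases.
\end{remark}

\section{Hausdorff Dimension Upper Bound}

We include the usual covering argument, as in \cite{FH}.

\begin{prop}\label{upper}
The Hausdorff dimension of $E(K,B,\tau)$ is at most $2\alpha$.
\end{prop}

\begin{proof}
Fix $R\ge1$ and $t>2\alpha$. If the cube $\{x:|x-r/q|\le|q|^{-(1+\tau)}\}$ meets
$[-R,R]^n$, then $|r/q|\le R+1$, so $|r|\lesssim_R|q|$ by \eqref{mult}. Hence
each $q\neq 0$ contributes $\lesssim_R|q|^n$ such cubes. It follows that, for
every $M\ge1$, the cubes with $|q|>M$ cover $E(K,B,\tau)\cap[-R,R]^n$. The sum
of the $t$-th powers of their diameters is
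\[
\lesssim_{R,t}\sum_{q\in\ZZ^n,\ |q|>M}|q|^{n-(1+\tau)t}.
\]
Since $(1+\tau)t>2n$, this tends to $0$ as $M\to\infty$. So
$E(K,B,\tau)\cap[-R,R]^n$ has $t$-dimensional Hausdorff measure zero for every
$R$.
\end{proof}

\section{Algebraic Number Theory: Ideals as Lattices}

All ideals and fractional ideals below are nonzero, and $\fp$ always denotes a
prime ideal of $\OK$. We use two textbook facts \cite[Chapter I]{Neukirch}.

\begin{enumerate}
\item[(F1)] The fractional ideals form a free abelian group on the prime ideals.
Moreover, $\fa\subseteq\fb$ if and only if each prime has at least as large an
exponent in $\fa$ as in $\fb$.
\item[(F2)] Each fractional ideal $\fa$ is a lattice in $\RR^n$. Its covolume
$N(\fa)$, called its norm, satisfies $N(\fa\fb)=N(\fa)N(\fb)$.
\end{enumerate}

In particular, a nonzero element of $\OK$ lies in only finitely many primes, and
$\fp^{-1}$ contains $\ZZ^n$ with index $N(\fp)\ge2$. Since $\fa+\fb$ is the
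smallest fractional ideal containing $\fa$ and $\fb$, (F1) also shows that, for
distinct primes $\fp_1,\ldots,\fp_k$,
\begin{equation}\label{sumprod}
\fp_1^{-1}+\cdots+\fp_k^{-1}=(\fp_1\cdots\fp_k)^{-1}.
\end{equation}

The following is Minkowski's theorem for a cube.

\begin{lemma}\label{pigeon}
Every fractional ideal $\fa$ contains an element $a$ with $0<|a|^n\le N(\fa)$.
\end{lemma}

\begin{proof}
Take a positive integer $m$ with $m\fa\subseteq\ZZ^n$. The index of $m\fa$ in
$\ZZ^n$ is $m^nN(\fa)$, and the cube $[0,mN(\fa)^{1/n}]^n$ contains more than
this many integer points. Two of them are congruent modulo $m\fa$. Divide their
difference by $m$.
\end{proof}

\section{Algebraic Number Theory: A Divisor Bound}

For $s\in\ZZ^n$, let
\[
D(s)=\{\fp: s\cdot y\in\ZZ\text{ for all }y\in\fp^{-1}\}.
\]
When $K=\QQ$, this is the set of primes dividing $s$.

\begin{prop}\label{divisor}
If $s\in\ZZ^n$ is nonzero, then $D(s)$ is finite and
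$\prod_{\fp\in D(s)}N(\fp)\lesssim|s|^n$.
\end{prop}

\begin{proof}
Let $\fp_1,\ldots,\fp_k\in D(s)$ be distinct, and put
$\fa=(\fp_1\cdots\fp_k)^{-1}$. By \eqref{sumprod}, $s\cdot y\in\ZZ$ for all
$y\in\fa$. Take $a\in\fa$ as in Lemma \ref{pigeon}. The vectors
$a\omega_1,\ldots,a\omega_n$ lie in $\fa$, and they span $\QQ^n$ because $K$ is
a field. So some $s\cdot(a\omega_i)$ is a nonzero integer, and \eqref{mult}
gives
\[
1\le|s\cdot(a\omega_i)|\lesssim|s|\,|a|\le|s|\,N(\fa)^{1/n}.
\]
Thus $2^k\le N(\fp_1)\cdots N(\fp_k)=N(\fa)^{-1}\lesssim|s|^n$, with a constant
independent of $k$. Both claims follow.
\end{proof}

\section{Algebraic Number Theory: A Divergent Series}\label{sec-euler}

The next result goes back to Euler for $K=\QQ$. In general it is usually deduced
from the pole of the Dedekind zeta function, but a direct argument is short.

\begin{prop}\label{euler}
$\sum_\fp1/N(\fp)=\infty$.
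\end{prop}

\begin{proof}
Let $\one\in\ZZ^n$ be the identity element of $K$, and let $A_b$ be the matrix
of multiplication by $b\in K$. Then $A_b$ depends linearly on $b$, $A_\one$ is
the identity matrix, and $a/b=A_b^{-1}a$. By continuity, there is an $\eta>0$
such that
\[
\tfrac12\le\det A_b\le2\quad\text{and}\quad|a/b-\one|<1
\]
for all $a,b\in K$ with $|a-\one|\le\eta$ and $|b-\one|\le\eta$.

Let $M$ be a positive integer. At least $(\eta M)^n$ points $q\in\ZZ^n$ satisfy
$|q/M-\one|\le\eta$. For each of them, the ideal $q\OK=A_q\ZZ^n$ has norm
between $M^n/2$ and $2M^n$. These ideals are distinct: if $q\OK=q'\OK$, then
$q/q'-\one$ is an integer vector with $|q/q'-\one|<1$, so $q=q'$. Summing over
ideals $\fa\subseteq\OK$, we get
\[
\sum_{N(\fa)\ge M^n/2}\frac1{N(\fa)}\ge\frac{\eta^n}{2}
\quad\text{for every }M.
\]
Hence $\sum_{\fa\subseteq\OK}1/N(\fa)$ diverges. By (F1), (F2), and the
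inequality $(1-u)^{-1}\le e^{2u}$ for $0\le u\le1/2$,
\[
\infty=\sum_{\fa\subseteq\OK}\frac1{N(\fa)}
=\prod_\fp\Big(1-\frac1{N(\fp)}\Big)^{-1}
\le\exp\Big(2\sum_\fp\frac1{N(\fp)}\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{decay}: The Function $F_P$}\label{sec-F}

Choose a smooth function $\phi\ge0$ on $\RR^n$, supported in $[-1,1]^n$, with
integral $1$. For each prime put
\[
\epsilon_\fp=N(\fp)^{-1/\alpha},\qquad
\phi_\fp(x)=\epsilon_\fp^{-n}\phi(x/\epsilon_\fp).
\]
For a finite nonempty set $P$ of primes, define
\[
W(P)=\sum_{\fp\in P}\frac1{N(\fp)},\qquad
F_P(x)=\frac1{W(P)}\sum_{\fp\in P}\frac1{N(\fp)^2}
\sum_{y\in\fp^{-1}}\phi_\fp(x-y).
\]
The sum is locally finite, so $F_P$ is smooth, nonnegative, and
$\ZZ^n$-periodic.

\begin{lemma}\label{support}
If $P_1,P_2,\ldots$ are pairwise disjoint, then
$\bigcap_k\supp F_{P_k}\subseteq E(K,B,\tau)$.
\end{lemma}

\begin{proof}
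Let $x$ lie in the intersection. Then there are infinitely many primes $\fp$ for
which some $y\in\fp^{-1}$ satisfies $|x-y|\le\epsilon_\fp$. For each of them,
Lemma \ref{pigeon} gives $q\in\fp$ with $0<|q|^n\le N(\fp)$. Then $r=qy$ lies in
$\fp\fp^{-1}=\OK$, and
\[
|x-r/q|\le N(\fp)^{-(1+\tau)/n}\le|q|^{-(1+\tau)}.
\]
Each $q$ lies in only finitely many primes, so infinitely many different $q$
occur.
\end{proof}

\section{Proof of Theorem \ref{decay}: The Fourier Transform of $F_P$}

\begin{prop}\label{coefficients}
We have $\widehat{F_P}(0)=1$ and, uniformly in $P$,
\[
|\widehat{F_P}(s)|\lesssim\frac{|s|^{-\alpha}}{W(P)}
\quad\text{for all nonzero }s\in\ZZ^n.
\]
\end{prop}

\begin{proof}
For $s\in\ZZ^n$, unfolding the integral gives
\[
\int_{[0,1]^n}\sum_{y\in\fp^{-1}}\phi_\fp(x-y)\,e(s\cdot x)\,dx
=\widehat\phi(\epsilon_\fp s)\sum_{y\in\fp^{-1}/\ZZ^n}e(s\cdot y).
\]
On the right we are summing a character over a group of order $N(\fp)$. The sum
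is $N(\fp)$ if $\fp\in D(s)$, and $0$ otherwise. Therefore
\begin{equation}\label{formula}
\widehat{F_P}(s)=\frac1{W(P)}\sum_{\fp\in P\cap D(s)}
\frac{\widehat\phi(\epsilon_\fp s)}{N(\fp)}.
\end{equation}
Since $D(0)$ contains every prime, $\widehat{F_P}(0)=1$.

Now let $s\ne0$ and $T=2|s|^\alpha\ge2$. We have
$|\widehat\phi(\xi)|\lesssim\min\{|\xi|^{-\alpha},|\xi|^{-2\alpha}\}$ for
$\xi\neq0$, and $|\epsilon_\fp s|^\alpha=T/(2N(\fp))$. So
\[
\frac{|\widehat\phi(\epsilon_\fp s)|}{N(\fp)}
\lesssim\min\Big\{\frac1T,\frac{N(\fp)}{T^2}\Big\}.
\]
By Proposition \ref{divisor}, $\sum_{\fp\in D(s)}\log N(\fp)\lesssim\log T$.
Hence $D(s)$ contains $\lesssim1$ primes of norm greater than $\sqrt T$, and
$\lesssim\log T$ primes in all. The sum in \eqref{formula} is therefore
$\lesssim T^{-1}+T^{-3/2}\log T\lesssim T^{-1}$ in absolute value.
\end{proof}

\section{Proof of Theorem \ref{decay}: Recursive Estimate}

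For $f\in C_c^\infty(\RR^n)$, let
\[
\|f\|=\sup_{\xi\in\RR^n}(1+|\xi|)^\alpha|\widehat f(\xi)|.
\]

\begin{prop}\label{recursive}
For every $f\in C_c^\infty(\RR^n)$, we have $\|fF_P-f\|\lesssim_f1/W(P)$,
uniformly in $P$.
\end{prop}

\begin{proof}
The Fourier series of $F_P$ converges absolutely and has constant term $1$, so
\[
\widehat{fF_P}(\xi)-\widehat f(\xi)
=\sum_{s\in\ZZ^n\setminus\{0\}}\widehat{F_P}(s)\widehat f(\xi-s).
\]
For each $s$ in this sum, $1+|\xi|\le2|s|(1+|\xi-s|)$. Proposition
\ref{coefficients} now gives
\[
(1+|\xi|)^\alpha\,|\widehat{fF_P}(\xi)-\widehat f(\xi)|
\lesssim\frac1{W(P)}\sum_{s\in\ZZ^n}(1+|\xi-s|)^\alpha|\widehat f(\xi-s)|.
\]
The summand is $\lesssim_f(1+|\xi-s|)^{-n-1}$, so the last sum is bounded
uniformly in $\xi$.
\end{proof}

\section{Proof of Theorem \ref{decay}: The Measure $\mu$}

Let $f_0=\phi$. Suppose that $f_{k-1}\in C_c^\infty(\RR^n)$ and
$P_1,\ldots,P_{k-1}$ have been defined. By Proposition \ref{euler}, there are
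finite sets $P$, disjoint from $P_1,\ldots,P_{k-1}$, with $W(P)$ as large as we
like. By Proposition \ref{recursive}, we may choose one of them, $P_k$, so that
$f_k=f_{k-1}F_{P_k}$ satisfies $\|f_k-f_{k-1}\|\le2^{-k-1}$. Then
\begin{equation}\label{cauchy}
|\widehat{f_j}(\xi)-\widehat{f_k}(\xi)|\le2^{-k-1}(1+|\xi|)^{-\alpha}
\quad\text{for all }j\ge k\ge0\text{ and }\xi\in\RR^n.
\end{equation}

The functions $f_j$ are nonnegative and supported in $[-1,1]^n$. Taking $k=0$
and $\xi=0$ in \eqref{cauchy} shows that $\frac12\le\int f_j\le\frac32$. So a
subsequence of the measures $f_j\,dx$ converges weakly to a finite nonzero
positive measure $\nu$. The supports of the $f_j$ decrease, and hence
\[
\supp\nu\subseteq\bigcap_{k\ge0}\supp f_k
\subseteq[-1,1]^n\cap\bigcap_{k\ge1}\supp F_{P_k}.
\]
By Lemma \ref{support}, $\supp\nu$ is a compact subset of $E(K,B,\tau)$.

Letting $j\to\infty$ along the subsequence in \eqref{cauchy} gives
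\[
|\widehat\nu(\xi)|\le|\widehat{f_k}(\xi)|+2^{-k-1}(1+|\xi|)^{-\alpha}.
\]
Since $\widehat{f_k}$ decays rapidly,
$\limsup_{|\xi|\to\infty}|\xi|^\alpha|\widehat\nu(\xi)|\le2^{-k-1}$ for every
$k$. Thus $\widehat\nu(\xi)=o(|\xi|^{-\alpha})$, and $\mu=\nu/\nu(\RR^n)$ is the
required measure. This proves Theorem \ref{decay}, and with it Theorem
\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{FH}
R.~Fraser and K.~Hambrook,
\emph{Explicit Salem sets in $\RR^n$},
Adv. Math. \textbf{416} (2023), 108901.
Our references are to the preprint, arXiv:1909.04581.

\bibitem{FHR}
R.~Fraser, K.~Hambrook, and D.~Ryou,
\emph{Sharpness of the Mockenhaupt--Mitsis--Bak--Seeger Fourier restriction
theorem in all dimensions},
arXiv:2505.19526 (2025).

\bibitem{FN}
R.~Fraser and T.~Nguyen,
\emph{Sharp Fourier decay estimates for measures supported on the
well-approximable numbers},
arXiv:2409.02854 (2024).

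\bibitem{Hambrook}
K.~Hambrook,
\emph{Explicit Salem sets in $\RR^2$},
Adv. Math. \textbf{311} (2017), 634--648.

\bibitem{Kahane}
J.-P.~Kahane,
\emph{Some Random Series of Functions}, 2nd ed.,
Cambridge University Press, 1985.

\bibitem{Kaufman}
R.~Kaufman,
\emph{On the theorem of Jarn\'{\i}k and Besicovitch},
Acta Arith. \textbf{39} (1981), 265--267.

\bibitem{LSX}
C.-K.~Lai, R.~Shi, and Y.-H.~Xie,
\emph{A new type of deterministic Salem sets and their spectrality},
arXiv:2609.22772 (2026).

\bibitem{Mattila}
P.~Mattila,
\emph{Fourier Analysis and Hausdorff Dimension},
Cambridge University Press, 2015.

\bibitem{Neukirch}
J.~Neukirch,
\emph{Algebraic Number Theory},
Springer, 1999.

\bibitem{Salem}
R.~Salem,
\emph{On singular monotonic functions whose spectrum has a given Hausdorff
dimension},
Ark. Mat. \textbf{1} (1951), 353--365.

\end{thebibliography}

\end{document}
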